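\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Sharp domination bounds for the connectivity of $r$-independence complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ind_r(G)$ be the complex of those vertex sets of a graph $G$ that induce no connected subgraph on $r+1$ vertices, and let $\gamma_r$ be the distance $r$-domination number of $G$. Deshpande, Shukla and Singh proved that the reduced homology of $\ind_r(G)$ vanishes up to degree $\lceil\gamma_r/2\rceil+r-3$. We prove that $\ind_r(G)$ is $(\lceil (r-\frac12)\gamma_r\rceil-2)$-connected, and that this is best possible for every $r$ and every value of $\gamma_r$. We also find the best possible bounds in terms of the $r$-set domination number and the total domination number. For connected graphs and $r\geq4$, the optimal bound is $r\gamma_r-2$, except when $\gamma_r=2$.
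\end{abstract}

\vspace{.1in}
\hrule

\section{Introduction}

The independent sets of a graph $G$ form a simplicial complex $\ind(G)$. Lower bounds on its connectivity lead to Hall-type theorems for independent transversals, and domination numbers are a standard source of such bounds. The basic example concerns the \emph{total domination number} $\Gamma_0(G)$, the least size of a set in which every vertex of $G$ has a neighbour. Meshulam \cite{Mes} showed that $\tilde H_{k-1}(\ind(G))=0$ whenever $\Gamma_0(G)>2k$.

For $r\geq1$, the \emph{$r$-independence complex} $\ind_r(G)$ consists of the sets $\sigma\subseteq V(G)$ for which no component of $G[\sigma]$ has more than $r$ vertices. Szab\'o and Tardos \cite{ST} studied its connectivity for graphs of bounded degree. It appeared again in the work of Paolini and Salvetti \cite{PS} on Artin groups, and Deshpande and Singh \cite{DS} found its homotopy type for several families of graphs. The following two parameters were used in \cite{DSS} to bound its connectivity.

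\begin{definition}
The \emph{distance $r$-domination number} $\gamma_r(G)$ is the least number of balls of radius $r$ that cover $V(G)$. The \emph{$r$-set domination number} $\omega_r(G)$ is the least number of connected subgraphs, each on at most $r$ vertices, whose closed neighbourhoods cover $V(G)$.
\end{definition}

Choosing one vertex from each subgraph shows that $\gamma_r(G)\leq\omega_r(G)$.

\begin{theorem}[Deshpande, Shukla and Singh {\cite[Theorem 2]{DSS}}]\label{thm:dss}
Let $G$ be a graph and $r\geq1$. The group $\tilde H_j(\ind_r(G))$ vanishes
\begin{itemize}
\item[(i)] for $j\leq k+r-2$, provided that $\gamma_r(G)>2k$;
\item[(ii)] for $j\leq k-1$, provided that $\omega_r(G)>2k$.
\end{itemize}
\end{theorem}

\begin{example}
Let $G$ consist of $k$ disjoint cycles of length $2r+2$ and a separate copy of $K_{r+1}$. Then $\gamma_r(G)=2k+1$, and $\ind_r(G)$ is homotopy equivalent to a sphere of dimension $(2r-1)k+r-1$ (see Proposition~\ref{prop:cycles}). For $r\geq2$ and large $k$ this lies far above the range of Theorem~\ref{thm:dss}.
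\end{example}

We show that this example is the worst one, and we determine the optimal form of both parts of Theorem~\ref{thm:dss}. For a simplicial complex $K$, let $\eta(K)$ be the largest $m\leq\infty$ such that $K$ is $(m-2)$-connected, and write $\eta_r(G)=\eta(\ind_r(G))$. Our results are as follows.

\begin{theorem}[See Theorem~\ref{thm:maininside}]\label{thm:main}
For every graph $G$ and every $r\geq1$,
\begin{itemize}
\item[(i)] $\eta_r(G)\geq(r-1)\gamma_r(G)+\lceil\omega_r(G)/2\rceil\geq\lceil(r-\frac12)\gamma_r(G)\rceil$;
\item[(ii)] $\eta_r(G)\geq r\lceil\omega_r(G)/2\rceil$;
\item[(iii)] $\eta_r(G)\geq\lceil\frac{r}{r+1}\Gamma_0(G)\rceil$.
\end{itemize}
\end{theorem}

Thus the two ranges in Theorem~\ref{thm:dss} become
\[
j\leq(2r-1)k+r-2\qquad\text{and}\qquad j\leq rk+r-2,
\]
and the homotopy groups vanish there as well. Part (iii) extends Meshulam's theorem to all $r$. For connected graphs, part (i) can be strengthened further.

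\begin{theorem}[See Theorem~\ref{thm:conninside}]\label{thm:conn}
Let $r\geq4$ and let $G$ be connected. Then $\eta_r(G)\geq r\gamma_r(G)$, unless $\gamma_r(G)=2$, $\eta_r(G)=2r-1$ and $G$ has a dominating induced cycle of length $2r+2$.
\end{theorem}

\begin{theorem}[See Theorem~\ref{thm:sharpinside}]\label{thm:sharp}
For every $r\geq1$, the bounds (i), (ii) and (iii) of Theorem~\ref{thm:main} are attained for every value of $\gamma_r$, every value of $\omega_r$ and every value of $\Gamma_0\geq r+1$, respectively. The bound $r\gamma_r$ of Theorem~\ref{thm:conn} is attained by a tree for every value of $\gamma_r$. Theorem~\ref{thm:conn} is false for $r\leq2$.
\end{theorem}

We have not decided whether Theorem~\ref{thm:conn} holds for $r=3$.

Apart from \cite{DSS,ST}, the closest results that we know of are domination bounds for arbitrary complexes, due to Aharoni and Berger \cite{AB}, Dao and Schweig \cite{DaS} and Taylan \cite{Tay}. For $\ind_r(G)$, the bound of \cite{AB} says that $2\eta_r(G)$ is at least the minimum size of a dominating set all of whose components have more than $r$ vertices. Together with Lemma~\ref{lem:mm} below, this gives $\eta_r\geq r\gamma_r/2$ and $\eta_r\geq\Gamma_0/2$, about half of the optimal bounds when $r$ is large.

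Section~\ref{sec:prel} collects notation and tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:conn} in Section~\ref{sec:conn}. The graphs required for Theorem~\ref{thm:sharp} are constructed in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple. For $S\subseteq V(G)$, the set $N[S]$ consists of $S$ and all its neighbours, and $S$ is \emph{dominating} if $N[S]=V(G)$. We call $S$ \emph{connected} if $G[S]$ is connected, and the \emph{components} of $S$ are the vertex sets of the components of $G[S]$. We abbreviate $S\cup\{x\}$ to $S+x$, $S\setminus\{x\}$ to $S-x$, and $G[V(G)\setminus S]$ to $G-S$. The minimum of the empty set is $\infty$.

\begin{lemma}[Meir and Moon \cite{MM}]\label{lem:mm}
Let $s\geq1$. A connected graph on $n\geq s$ vertices can be covered by $\lfloor n/s\rfloor$ balls of radius $s-1$.
\end{lemma}

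Simplicial complexes contain the empty face. The graph without vertices has $\ind_r(G)=\{\emptyset\}$ and $\eta_r(G)=0$. The \emph{star} of a vertex $v$ of $K$ is $\st(v)=\{\sigma\in K:\sigma+v\in K\}$. The \emph{join} of two families on disjoint ground sets is $\cF*\cG=\{\sigma\cup\tau:\sigma\in\cF,\ \tau\in\cG\}$. Note that $\ind_r(G\sqcup H)=\ind_r(G)*\ind_r(H)$. Families of sets are ordered by inclusion.

We need two facts from discrete Morse theory.

\begin{lemma}[{\cite{For}, \cite[Theorems 11.10 and 11.13]{Koz}}]\label{lem:morse}
Let $K$ be a simplicial complex.
\begin{itemize}
\item[(i)] Acyclic matchings on the fibres of an order-preserving map from $K$ to a poset together form an acyclic matching on $K$.
\item[(ii)] If $K$ has an acyclic matching in which every critical face has at least $m$ elements, then $\eta(K)\geq m$.
\end{itemize}
\end{lemma}

A family $\cF\subseteq2^V$ is \emph{convex} if it contains every set lying between two of its members. Such a family is a difference of two complexes, so it has a relative simplicial cochain complex. We take coefficients in a fixed field and \emph{grade by cardinality}. Let $H^j(\cF)$ be the resulting cohomology, and put
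\[
h(\cF)=\min\{j:H^j(\cF)\neq0\}.
\]
For a complex $K$, the group $H^j(K)$ is the usual $\tilde H^{j-1}(K)$. If $\cG\subseteq\cF$ is closed upwards in $\cF$, there is an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^{j-1}(\cF\setminus\cG)\to H^j(\cG)\to H^j(\cF)\to H^j(\cF\setminus\cG)\to\cdots.
\end{equation}

\begin{lemma}\label{lem:h}
Let $\cF,\cG$ be convex families and let $K\subseteq2^V$ be a complex.
\begin{itemize}
\item[(i)] If $\varphi$ is an order-preserving map from $\cF$ to a poset, then $h(\cF)\geq\min_q h(\varphi^{-1}(q))$.
\item[(ii)] If the ground sets are disjoint, then $h(\cF*\cG)=h(\cF)+h(\cG)$.
\item[(iii)] If $V\neq\emptyset$, then $h(2^V\setminus K)=h(K)+1$.
\item[(iv)] $\eta(K)\leq h(K)$. If $K$ is simply connected, equality holds for some field.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), add the fibres along a linear extension of the poset and use \eqref{eq:les}. Part (ii) is the K\"unneth formula. Part (iii) follows from \eqref{eq:les}, since $2^V$ has no cohomology. Part (iv) follows from the Hurewicz and universal coefficient theorems.
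\end{proof}

When $r$ is fixed we write $h(G)$ for $h(\ind_r(G))$. By (ii), this number is additive over the components of $G$. Finally, we quote a part of the computation of Deshpande and Singh for cycles.

\begin{proposition}[{\cite[Section 4]{DS}}]\label{prop:cycles}
If $r+3\leq n\leq2r+3$, then $\ind_r(C_n)\simeq\bS^{n-4}$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

All three bounds will follow from a single weighted domination parameter.

\begin{definition}
An \emph{$r$-block} of $G$ is a connected set with more than $r$ vertices that is the union of two connected sets with at most $r$ vertices each. Let $\beta_r(G)$ be the minimum of $\sum_i(|B_i|-1)$ over all collections of $r$-blocks $B_1,\dots,B_m$ whose union is dominating.
\end{definition}

For $r=1$ this is the least number of edges whose ends dominate $G$, and the bound $\eta_1\geq\beta_1$ goes back to Meshulam's argument \cite{Mes}. For general $r$ we sort the faces outside the star of a vertex, in the spirit of the matching trees of \cite{BLN}. A decomposition around the star of a vertex satisfying extra hypotheses is used in \cite[Section 4]{DSS}.

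\begin{lemma}\label{lem:peel}
Let $v\in V(G)$. There is an order-preserving map from $\ind_r(G)$ to a poset such that one fibre is $\st(v)$ and every other nonempty fibre has the form
\[
\{B-v\}*\ind_r(G-R),
\]
where $B$ is an $r$-block and $v\in B\subseteq R\subseteq N[B]$.
\end{lemma}

\begin{proof}
List the neighbours of $v$ as $u_1,\dots,u_d$. Let $\sigma$ be a face outside $\st(v)$, so that $v\notin\sigma$. For $0\leq i\leq d$, let $A_i(\sigma)$ be the union of the components of $\sigma$ that meet $\{u_1,\dots,u_i\}$. The component of $v$ in $\sigma+v$ is $A_d(\sigma)+v$, and hence $|A_d(\sigma)|\geq r$. Let $t$ be the least index with $|A_t(\sigma)|\geq r$, and give $\sigma$ the label $(t,A_t(\sigma))$.

Put $(t,A)\leq(t',A')$ if $t>t'$, or if $t=t'$ and $A\subseteq A'$. Give the faces of $\st(v)$ a further label below all the others. The labelling is order-preserving, because $\st(v)$ is a subcomplex and $\sigma\subseteq\sigma'$ implies $A_i(\sigma)\subseteq A_i(\sigma')$.

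Suppose that $\sigma$ has label $(t,A)$. Set
\[
B=A+v,\qquad R=N[A]\cup\{u_1,\dots,u_t\}.
\]
Then $B\subseteq R\subseteq N[B]$. The set $B$ is connected and has more than $r$ vertices. It is the union of $A_{t-1}(\sigma)+v$ and the component of $u_t$ in $\sigma$, both of which are connected and have at most $r$ vertices. So $B$ is an $r$-block.

We have $\sigma\cap R=A$, so $\sigma\in\{A\}*\ind_r(G-R)$. Conversely, let $\tau\in\ind_r(G-R)$. There is no edge between $A$ and $\tau$, so $A\cup\tau$ is a face, and it lies outside $\st(v)$. Since $\tau$ avoids $u_1,\dots,u_t$, we have $A_i(A\cup\tau)=A_i(\sigma)$ for $i\leq t$. Therefore $A\cup\tau$ has label $(t,A)$.
\end{proof}

Parts (i) and (ii) of Lemma~\ref{lem:h} now give the following, which is needed in Section~\ref{sec:conn}.

\begin{cor}\label{cor:peel}
If $h(G)<\infty$ and $v\in V(G)$, then $h(G)\geq|B|-1+h(G-R)$ for some $r$-block $B$ and some set $R$ with $v\in B\subseteq R\subseteq N[B]$.
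\end{cor}

\begin{proposition}\label{prop:beta}
For every graph $G$ and every $r\geq1$, we have $\eta_r(G)\geq\beta_r(G)$.
\end{proposition}

\begin{proof}
We show by induction on $|V(G)|$ that $\ind_r(G)$ has an acyclic matching whose critical faces have at least $\beta_r(G)$ elements. If $V(G)=\emptyset$, then $\beta_r(G)=0$ and there is nothing to prove.

Otherwise apply Lemma~\ref{lem:peel} to any vertex $v$. On $\st(v)$, match $\sigma-v$ with $\sigma+v$. This matching is acyclic and leaves no critical face. On a fibre $\{B-v\}*\ind_r(G-R)$, use the matching that induction provides for $G-R$. The critical faces in this fibre have at least $|B|-1+\beta_r(G-R)$ elements. This number is at least $\beta_r(G)$, since $R\subseteq N[B]$ and the $r$-blocks of $G-R$ are $r$-blocks of $G$. Lemma~\ref{lem:morse} completes the proof.
\end{proof}

\begin{theorem}\label{thm:maininside}
For every graph $G$ and every $r\geq1$,
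\begin{itemize}
\item[(i)] $\eta_r(G)\geq(r-1)\gamma_r(G)+\lceil\omega_r(G)/2\rceil\geq\lceil(r-\frac12)\gamma_r(G)\rceil$;
\item[(ii)] $\eta_r(G)\geq r\lceil\omega_r(G)/2\rceil$;
\item[(iii)] $\eta_r(G)\geq\lceil\frac{r}{r+1}\Gamma_0(G)\rceil$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:beta} it is enough to prove these bounds for $\beta_r(G)$, which we may assume to be finite. Let $B_1,\dots,B_m$ attain $\beta_r(G)$. Splitting each block into its two connected sets shows that $m\geq\lceil\omega_r(G)/2\rceil$.
\begin{itemize}
\item[(i)] By Lemma~\ref{lem:mm}, the block $B_i$ is covered by $g_i=\lfloor|B_i|/r\rfloor$ balls of radius $r-1$. The balls of radius $r$ with the same centres cover $N[B_i]$, so $\gamma_r(G)\leq\sum g_i$. Either $g_i=1$ and $|B_i|\geq r+1$, or $g_i=2$ and $|B_i|=2r$. In both cases $|B_i|-1\geq(r-1)g_i+1$. Summing gives $\beta_r(G)\geq(r-1)\gamma_r(G)+m$. The second inequality follows from $\omega_r(G)\geq\gamma_r(G)$.
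\item[(ii)] Every block contributes at least $r$, so $\beta_r(G)\geq rm$.
\item[(iii)] Every vertex of $G$ has a neighbour in $\bigcup B_i$, and $|B_i|-1\geq\frac r{r+1}|B_i|$ for each $i$.\qedhere
\end{itemize}
\end{proof}

\section{Connected graphs}\label{sec:conn}

In the proof of Theorem~\ref{thm:maininside}(i), only the blocks with $2r$ vertices prevent the bound $r\gamma_r(G)$. To control them we first describe a second decomposition, this time of the family $\cN=2^{V(G)}\setminus\ind_r(G)$ of non-faces. It is valid for all graphs and all $r\geq1$.

For a nonempty set $U\subseteq V(G)$, let
\[
\cL_U=\{L\subseteq V(G): N[L]=U\text{ and every component of $L$ has more than $r$ vertices}\}.
\]
If $L\in\cL_U$, $L\subseteq M$ and $N[M]\subseteq U$, then every component of $M$ contains one of $L$, and so $M\in\cL_U$. In particular $\cL_U$ is convex. Related chain complexes, spanned by connected dominating sets, are studied in \cite{CCC}.

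\begin{lemma}\label{lem:nonfaces}
There is an order-preserving map $\cN\to2^{V(G)}\setminus\{\emptyset\}$ whose fibre over $U$ is $\cL_U*\ind_r(G-U)$.
\end{lemma}

\begin{proof}
Let $L(\sigma)$ be the union of the components of $\sigma$ with more than $r$ vertices, and send $\sigma$ to $N[L(\sigma)]$. This map is order-preserving. For $L\in\cL_U$, the sets $\sigma$ with $L(\sigma)=L$ are exactly the sets $L\cup\tau$ with $\tau\in\ind_r(G-U)$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that $V(G)\neq\emptyset$ and $h(G)<\infty$. There are a nonempty set $U\subseteq V(G)$, an integer $\ell$ and a nonempty family $\cF\subseteq\cL_U$ of $\ell$-element sets such that
\begin{itemize}
\item[(i)] $h(G)\geq\ell-1+h(G-U)$;
\item[(ii)] if $L\in\cF$, $w\notin L$ and $N[w]\subseteq U$, then $L+w-u\in\cF$ for some $u\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:h} and~\ref{lem:nonfaces}, we have $h(G)+1=h(\cN)\geq h(\cL_U)+h(G-U)$ for some $U$. Let $\ell=h(\cL_U)$, and let $\cF$ be the support of a nonzero cocycle $f$ of degree $\ell$ on $\cL_U$. In the situation of (ii), the set $L+w$ belongs to $\cL_U$. The signed sum $(\delta f)(L+w)$ is zero and contains the nonzero term $\pm f(L)$, so it contains another nonzero term.
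\end{proof}

The argument below allows the domination radius to be smaller than $r$. For the rest of this section fix integers $r\geq s\geq4$ and a field.

\begin{definition}\label{def:exc}
A connected graph $E$ is \emph{exceptional} if
\begin{itemize}
\item[(a)] $r<2s$, $\gamma_s(E)=2$ and $h(E)=2s-1$;
\item[(b)] for every $z\in V(E)$, some ball of radius $s$ in $E$ contains $V(E)\setminus N[z]$;
\item[(c)] $E$ has a dominating induced cycle of length $2s+2$.
\end{itemize}
\end{definition}

Property (b) is what makes an induction possible. The last part of the next proof slides a path through the graph, much as induced paths are shifted in \cite{GKMV}.

\begin{proposition}\label{prop:exc}
Every connected graph $G$ with $h(G)<s\gamma_s(G)$ is exceptional.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$. For $T\subseteq V(G)$, let $c(T)$ be the least number of balls of radius $s-1$ in $G$ that cover $T$. Then $N[T]$ is covered by $c(T)$ balls of radius $s$. The function $c$ is monotone and subadditive. By Lemma~\ref{lem:mm}, $c(T)\leq\lfloor|T|/s\rfloor$ if $T$ is connected and $|T|\geq s$.

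\begin{claim}\label{cl:count}
Let $J$ be a proper induced subgraph of $G$ with exactly $k$ exceptional components. If $T\subseteq V(G)$ meets each of them and $V(G)\setminus V(J)\subseteq N[T]$, then
\[
s\gamma_s(G)\leq s\,c(T)+h(J)-k(s-1).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Cover $N[T]$ by $c(T)$ balls of radius $s$. By (b), one more ball covers the rest of an exceptional component $E$, and $s=h(E)-(s-1)$. By induction, any other component $E'$ of $J$ is covered by at most $h(E')/s$ balls. The claim follows from the additivity of $h$.
\end{proof}

Take $U$, $\ell$ and $\cF$ from Lemma~\ref{lem:exchange}, and put $H=G-U$. The hypothesis on $G$ gives
\begin{equation}\label{eq:tight}
\ell+h(H)\leq h(G)+1\leq s\gamma_s(G).
\end{equation}

\begin{claim}\label{cl:tight}
The graph $H$ has no exceptional component, and $s\,c(T)\geq\ell$ whenever $U\subseteq N[T]$.
\end{claim}

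\begin{proof}[Proof of Claim~\ref{cl:tight}]
Let $E_1,\dots,E_k$ be the exceptional components of $H$, and let $L\in\cF$. As $G$ is connected, there are edges $y_iz_i$ with $z_i\in V(E_i)$ and $y_i\in U=N[L]$. Every component of $T=L\cup\{y_1,z_1,\dots,y_k,z_k\}$ contains a component of $L$, so $s\,c(T)\leq\ell+2k$. Claim~\ref{cl:count} gives $s\gamma_s(G)\leq\ell+h(H)-k(s-3)$. Since $s\geq4$, inequality \eqref{eq:tight} forces $k=0$. The second assertion now follows from Claim~\ref{cl:count} and \eqref{eq:tight}.
\end{proof}

Let $L\in\cF$. Since $s\,c(L)\geq\ell=|L|$, \emph{the size of every component of $L$ is a multiple of $s$}. This size exceeds $r\geq s$, so it is at least $2s$. Call a vertex $x$ of a component $C$ of $L$ \emph{removable} if $C-x$ is connected. Every component has such a vertex, and for each of them
\begin{equation}\label{eq:removable}
s\,c(L-x)\leq\ell-s.
\end{equation}
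By Claim~\ref{cl:tight} there is then a vertex $w\in U\setminus N[L-x]$. It lies outside $L$, and its only neighbour in $L$ is $x$. We call $w$ a \emph{private neighbour} of $x$.

\begin{claim}\label{cl:two}
Let $x$ be a removable vertex of a component $C$ of some $L\in\cF$. Then every vertex within distance $2$ of $x$ belongs to $N[C]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:two}]
Suppose that $x,w,y$ is a path with $y\notin N[C]$.

\textbf{Case 1.} $y\in U$.

Then $y\in N[C']$ for another component $C'$ of $L$. The connected sets $C-x$ and $C'\cup\{y,w,x\}$, together with the remaining components, cover $L$. As $s\geq4$, these two sets require at most $|C|/s-1$ and $|C'|/s$ balls of radius $s-1$. Hence $s\,c(L)\leq\ell-s$, contrary to Claim~\ref{cl:tight}.

\textbf{Case 2.} $y\in V(H)$.

Apply Corollary~\ref{cor:peel} to $H$ and $y$. We obtain an $r$-block $B$ of $H$ and a set $R\subseteq V(H)$ with $y\in B\subseteq R\subseteq N[B]$ and $h(H)\geq|B|-1+h(H-R)$. Let $E_1,\dots,E_k$ be the exceptional components of $H-R$. None of them is a component of $H$, by Claim~\ref{cl:tight}. So there are edges $y_iz_i$ with $z_i\in V(E_i)$ and $y_i\in R$. The set
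\[
T'=B\cup\{w,x\}\cup\{y_1,z_1,\dots,y_k,z_k\}
\]
is connected, and therefore $s\,c(T')\leq|B|+2+2k$. Apply Claim~\ref{cl:count} with $J=H-R$ and $T=(L-x)\cup T'$. Using \eqref{eq:removable} we get
\begin{align*}
s\gamma_s(G)&\leq(\ell-s)+(|B|+2+2k)+h(H-R)-k(s-1)\\
&\leq\ell+h(H)-(k+1)(s-3),
\end{align*}
which contradicts \eqref{eq:tight}.
\end{proof}

Let $\cF^*$ consist of the members of $\cF$ with the largest number of components. Take $L\in\cF^*$, a component $C$ of $L$, a removable vertex $x\in C$ and a private neighbour $w$ of $x$. By Claim~\ref{cl:two}, $N[w]\subseteq N[C]\subseteq U$. Hence $L'=L+w-u\in\cF$ for some $u\in L$. We note three facts.
\begin{itemize}
\item We have $u\in C$. Otherwise $C+w$ would be a component of $L'$ of size not divisible by $s$.
\item We have $u\neq x$. Otherwise $\{w\}$ would be a component of $L'$.
\item The set $C'=C+w-u$ is connected. Otherwise $L'$ would have more components than $L$.
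\end{itemize}
Thus $L'\in\cF^*$, the set $C'$ is a component of $L'$, and $N[C']\subseteq N[C]$. As $w$ has only one neighbour in $C'$, the set $C'-w=C-u$ is connected. So $w$ is removable in $C'$ and $u$ is removable in $C$.

Start from any such triple $(L_0,C_0,x_0)$ and repeat this step. We obtain triples $(L_i,C_i,x_i)$ with $C_{i+1}=C_i+x_{i+1}-u_i$, where $x_{i+1}$ is a private neighbour of $x_i$. Put $p=|C_0|$.

\begin{claim}\label{cl:slide}
The set $C_{p-1}$ induces the path $x_0,x_1,\dots,x_{p-1}$, and every vertex of $C_0$ is removable in some $C_i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:slide}]
We show for $0\leq i\leq p-1$ that $G[C_i]$ is obtained from $G[D_i]$, for some $(p-i)$-element set $D_i\subseteq C_0$ containing $x_0$, by attaching the pendant path $x_1,\dots,x_i$ at $x_0$. This holds for $i=0$. If it holds for some $i\leq p-2$, then each of $x_0,\dots,x_i$ is a cut vertex of $G[C_i+x_{i+1}]$. Hence $u_i\in D_i-x_0$, and we take $D_{i+1}=D_i-u_i$. In the end $D_{p-1}=\{x_0\}$, so every other vertex of $C_0$ is one of the $u_i$.
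\end{proof}

By Claims~\ref{cl:two} and~\ref{cl:slide} and the inclusions $N[C_i]\subseteq N[C_0]$, every vertex within distance $2$ of $C_0$ lies in $N[C_0]$. Since $G$ is connected, $N[C_0]=V(G)$. Therefore $U=V(G)$, $L_0=C_0$ and $p=\ell$. Moreover all members of $\cF$ are connected, so $\cF=\cF^*$. We can now verify Definition~\ref{def:exc}.

\begin{itemize}
\item[(a)] Write $\ell=qs$, where $q\geq2$. If $q\geq3$, then $qs\leq(q-1)(2s-1)$, so the path $L_{p-1}$ is covered by $q-1$ balls of radius $s-1$. This contradicts Claim~\ref{cl:tight}. Hence $r<\ell=2s$ and $\gamma_s(G)\leq c(L_0)\leq2$. Now \eqref{eq:tight} gives $\gamma_s(G)=2$ and $h(G)=2s-1$.

\item[(b)] Let $z\in V(G)$. Since $U=V(G)$, Lemma~\ref{lem:exchange}(ii) shows that some member of $\cF$ contains $z$. Applying Claim~\ref{cl:slide} with this member as $L_0$, we find $L\in\cF$ in which $z$ is removable. By \eqref{eq:removable}, one ball of radius $s$ contains $N[L-z]\supseteq V(G)\setminus N[z]$.

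\item[(c)] The set $L_{p-1}+x_p$ induces the path $x_0,\dots,x_p$, so $u_{p-1}=x_0$. Likewise $L_p+x_{p+1}$ induces the path $x_1,\dots,x_{p+1}$, and $L_{p+1}=\{x_2,\dots,x_{p+1}\}$. We have $x_{p+1}\neq x_0$, since only the latter is adjacent to $x_1$. As $L_{p+1}$ is dominating, $x_0$ is adjacent to $x_{p+1}$. So $x_0,\dots,x_{p+1}$ is a dominating induced cycle of length $2s+2$.\qedhere
\end{itemize}
\end{proof}

Theorem~\ref{thm:conn} is the case $s=r$ of the next result.

\begin{theorem}\label{thm:conninside}
Let $r\geq s\geq4$ and let $G$ be connected. Then $\eta_r(G)\geq s\gamma_s(G)$, unless $r<2s$, $\gamma_s(G)=2$, $\eta_r(G)=2s-1$ and $G$ has a dominating induced cycle of length $2s+2$.
\end{theorem}

\begin{proof}
Every set of at most three vertices is a face of $\ind_r(G)$, so this complex is simply connected. By Lemma~\ref{lem:h}(iv) we may choose the field so that $h(G)=\eta_r(G)$. Now apply Proposition~\ref{prop:exc}.
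\end{proof}

\begin{remark}
Since $h$ and $\gamma_s$ are additive, the same proof gives $\eta_r(G)\geq s\gamma_s(G)$ for every graph $G$ without an induced $C_{2s+2}$ when $4\leq s\leq r$, and for every graph when $4\leq s\leq r/2$.
\end{remark}

\section{Extremal graphs}\label{sec:sharp}

In this section the field is $\mathbb Q$. We begin with the graphs needed for total domination. For $n\geq2$, let $O_n$ be the graph whose vertices are the nonempty subsets of $[n]=\{1,\dots,n\}$, two distinct subsets being adjacent when their intersection has odd size.

\begin{proposition}\label{prop:odd}
If $r+1\leq n\leq2r+1$, then $\Gamma_0(O_n)=n$ and $h(\ind_r(O_n))\leq n-1$.
\end{proposition}

\begin{proof}
Identify $V=V(O_n)$ with $\mathbb F_2^n\setminus\{0\}$. Any $n-1$ vectors are orthogonal to a common nonzero vector, so $\Gamma_0(O_n)\geq n$. On the other hand, every vertex has a neighbour in any connected basis of $\mathbb F_2^n$.

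For a linear order $\pi$ of $[n]$ and $a\in V$, let $\mu_\pi(a)$ be the $\pi$-largest element of $a$. Let $f_\pi(a_1,\dots,a_n)$ be the sign of $(\mu_\pi(a_1),\dots,\mu_\pi(a_n))$ if this is a permutation of $[n]$, and $0$ otherwise. Then $f_\pi$ is the pullback of the top cochain of the simplex $2^{[n]}$ under the simplicial map $\mu_\pi$. So it is a cocycle of degree $n$ on $2^V$.

Expand the iterated commutator of noncommuting variables as
\[
[\cdots[[X_1,X_2],X_3],\dots,X_n]=\sum_\pi \lambda_\pi X_\pi,
\]
where $X_\pi$ is the product of the variables in the order $\pi$, and put $f=\sum_\pi\lambda_\pi f_\pi$. The sets $[1],[2],\dots,[n]$ have distinct $\pi$-largest elements only when $\pi$ is the natural order, for which $\lambda_\pi=1$. Hence $f\neq0$. The next claim uses the classical fact that Lie elements annihilate shuffles \cite{Ree}; we include the argument.

\begin{claim}\label{cl:lie}
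If $f(a_1,\dots,a_n)\neq0$, then $\{a_1,\dots,a_n\}$ is a connected basis.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:lie}]
Some $f_\rho(a_1,\dots,a_n)$ is nonzero, so we may index the sets in such a way that $\mu_\rho(a_i)=i$. They form a basis by triangularity. Suppose that they do not form a connected set. Then there is a partition $[n]=S\sqcup S'$ into nonempty parts such that $|a_i\cap a_j|$ is even for all $i\in S$ and $j\in S'$.

We show by induction along $\rho$ that $a_i$ is contained in the part that contains $i$. Say $i\in S$, and suppose that $a_i\cap S'$ is nonempty, with $\rho$-least element $j$. Then $j$ precedes $i$, so $a_j\subseteq S'$ by induction. Since $j$ is the $\rho$-largest element of $a_j$, we get $a_i\cap a_j=\{j\}$, a contradiction.

It follows that $f_\pi(a_1,\dots,a_n)$ depends only on the restrictions of $\pi$ to $S$ and to $S'$. Now let the variables indexed by $S$ commute with those indexed by $S'$. The iterated commutator becomes zero, as one sees at the first index that is not in the same part as $1$. So the $\lambda_\pi$ sum to zero over the orders with any given pair of restrictions. Thus $f(a_1,\dots,a_n)=0$, a contradiction.
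\end{proof}

In particular a connected basis exists, and $\Gamma_0(O_n)=n$. Since $n>r$, the cocycle $f$ is supported on the family $\cL_V$ of Section~\ref{sec:conn}, which is closed upwards. Every member of $\cL_V$ has at least $\Gamma_0(O_n)=n$ elements, so $f$ is not a coboundary there, and $H^n(\cL_V)\neq0$.

For $U\neq V$ we have $h(\cL_U)\geq r+1$, and $h(O_n-U)\geq r$ by Theorem~\ref{thm:maininside}(ii). Lemmas~\ref{lem:h} and~\ref{lem:nonfaces} give $h(\cN\setminus\cL_V)\geq2r+1\geq n$. By \eqref{eq:les}, the group $H^n(\cL_V)$ injects into $H^n(\cN)$. Therefore $h(O_n)=h(\cN)-1\leq n-1$.
\end{proof}

For the connected examples we use pendant paths. Suppose that $v,a_1,\dots,a_r$ is a path in $G$ in which $v$ has degree $1$ and $a_1,\dots,a_{r-1}$ have degree $2$, and let $A=\{a_1,\dots,a_r\}$. The faces outside $\st(v)$ form the family $\{A\}*\ind_r(G-N[A])$, so
\begin{equation}\label{eq:pendant}
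h(G)=r+h(G-N[A]).
\end{equation}
This also follows from the wedge decomposition in \cite[Section 4]{DSS}.

\begin{theorem}\label{thm:sharpinside}
Let $r,g,w$ be positive integers.
\begin{itemize}
\item[(i)] Suppose that $w=g$, or that $r\geq2$ and $g\leq w\leq2g$. Then some graph has $\gamma_r=g$, $\omega_r=w$ and $\eta_r=(r-1)g+\lceil w/2\rceil$.
\item[(ii)] Some graph has $\omega_r=w$ and $\eta_r=r\lceil w/2\rceil$.
\item[(iii)] For every integer $t\geq r+1$, some graph has $\Gamma_0=t$ and $\eta_r=\lceil rt/(r+1)\rceil$.
\item[(iv)] If $r\geq4$, some tree has $\gamma_r=g$ and $\eta_r=rg$.
\item[(v)] If $r\leq2$ and $g$ is odd, some connected graph has $\gamma_r=g$ and $\eta_r=\lceil(r-\frac12)g\rceil$.
\end{itemize}
In each case the $r$-independence complex has nonzero reduced homology in dimension $\eta_r-1$.
\end{theorem}

\begin{proof}
The stated values are lower bounds for $\eta_r$ by Theorems~\ref{thm:maininside} and~\ref{thm:conninside}. As $\eta_r\leq h$, it is enough to find graphs with the stated domination numbers for which $h$ is at most the stated value. All the parameters $\gamma_r$, $\omega_r$, $\Gamma_0$ and $h$ are additive over disjoint unions.

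The complex $\ind_r(K_{r+1})$ is the boundary of an $r$-simplex. Also $\gamma_r(C_n)=\lceil n/(2r+1)\rceil$ and $\omega_r(C_n)=\lceil n/(r+2)\rceil$. With Proposition~\ref{prop:cycles} we get the following table.
\[
\begin{array}{c|ccc}
 &\gamma_r&\omega_r&h\\ \hline
K_{r+1}&1&1&r\\
C_{r+3}&1\ \text{(if $r\geq2$)}&2&r\\
C_{2r+2}&2&2&2r-1
\end{array}
\]

\begin{itemize}
\item[(i)] Take $w-g$ copies of $C_{r+3}$ and $\lfloor(2g-w)/2\rfloor$ copies of $C_{2r+2}$. Add one $K_{r+1}$ if $w$ is odd.

\item[(ii)] Take $\lfloor w/2\rfloor$ copies of $C_{r+3}$. Add one $K_{r+1}$ if $w$ is odd.

\item[(iii)] Write $t$ as a sum of $m=\lfloor t/(r+1)\rfloor$ integers $n_i$ with $r+1\leq n_i\leq2r+1$. By Proposition~\ref{prop:odd}, the disjoint union of the graphs $O_{n_i}$ has $\Gamma_0=t$ and $h\leq t-m=\lceil rt/(r+1)\rceil$.

\item[(iv)] To each vertex $y_i$ of a path $y_1,\dots,y_g$, attach a pendant path with $r+1$ new vertices. No ball of radius $r$ contains two of the $g$ tips, and the balls centred at the new neighbours of the $y_i$ cover the tree. So $\gamma_r=g$. Each application of \eqref{eq:pendant} deletes one $y_i$ together with its pendant path, and hence $h=rg$.

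\item[(v)] Write $g=2m+1$. Let $Q$ be obtained from $C_{2r+2}$ by adding a vertex $b$ with the same two neighbours as a vertex $b'$ of the cycle. Sending $b$ to $b'$ retracts $\ind_r(Q)$ onto $\ind_r(C_{2r+2})$, so $h(Q)\leq2r-1$.

Take a path $v,a_1,\dots,a_r$, copies $Q_1,\dots,Q_m$ of $Q$ and new vertices $y_1,\dots,y_m$. Join $y_i$ to $a_r$ and to the copy of $b$ in $Q_i$. By \eqref{eq:pendant}, the resulting graph has $h\leq r+m(2r-1)=\lceil(r-\frac12)g\rceil$.

As $r\leq2$, a ball of radius $r$ that meets the $i$th copy of $C_{2r+2}$ has its centre in $V(Q_i)+y_i$, and no such ball contains that whole cycle. A ball of radius $r$ containing $v$ has its centre on the path. Hence $\gamma_r\geq2m+1$. The vertex $a_r$ and two suitable vertices from each $Q_i$ show that equality holds.\qedhere
\end{itemize}
\end{proof}

\end{document}
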